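\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{\Alph{proposition}}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\con}{con}

\title[Involution semigroups of order four]{A short proof that every involution semigroup of order four is finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M05, 20M07}

\begin{document}

\begin{abstract}
Gao, Lee, Luo and Zhang proved that every involution semigroup of order four is finitely based. We give a short, self-contained proof that uses no computer. Every finite medial involution semigroup is finitely based, only two involution semigroups of order at most four are not medial, and a single argument gives finite identity bases for both.
\end{abstract}

\maketitle

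\section{Introduction}

An \emph{involution semigroup} is a semigroup with a unary operation satisfying $(x^*)^*\approx x$ and $(xy)^*\approx y^*x^*$. It is \emph{finitely based} if all its identities follow from finitely many of them.

\begin{maintheorem}[Gao, Lee, Luo and Zhang \cite{GLLZ}]
Every involution semigroup of order at most four is finitely based.
\end{maintheorem}

Two examples carry most of the difficulty. The involution semigroups $A_0$ and $B_0$ both have the elements $0,a,e,f$. The involution interchanges $e$ and $f$ and fixes $0$ and $a$. The multiplication is
\[
e^2=e,\qquad f^2=f,\qquad ea=af=a,\qquad
ef=\begin{cases}a&\text{in }A_0,\\ 0&\text{in }B_0,\end{cases}
\]
and all other products are $0$.

\subsection*{Previous results}
Semigroups of order four, without involution, are finitely based \cite{Edm}. This does not settle the question for involution semigroups: Gao, Zhang and Luo \cite{GZL} found a non-finitely based involution semigroup of order five whose underlying semigroup is finitely based. Their example also shows that the Theorem is sharp. Orders at most three were settled by Lee \cite{Lee22}, and finite commutative involution semigroups by Han, Zhang and Luo \cite[Proposition~2.2]{HZL}.

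The only proof for order four that we know is in the 44-page paper \cite{GLLZ}. It lists the $83$ involution semigroups of order four by computer, applies \cite{HZL} to the $77$ commutative ones, and examines the other six. Most of that paper is devoted to $A_0$ and $B_0$. Each receives its own normal form and a long case analysis, and both arguments use known bases for the underlying semigroups.

\subsection*{What is new}
Our contribution is the proof. A semigroup is \emph{medial} if it satisfies $rxys\approx ryxs$. The Theorem is immediate from three statements.

\begin{proposition}\label{P:medial}
Every finite medial involution semigroup is finitely based.
\end{proposition}

\begin{proposition}\label{P:class}
An involution semigroup of order at most four is medial or isomorphic to $A_0$ or $B_0$.
\end{proposition}

\begin{proposition}\label{P:AB}
The involution semigroups $A_0$ and $B_0$ are finitely based.
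\end{proposition}

Proposition~\ref{P:medial} extends the commutative result of \cite{HZL} and covers $81$ of the $83$ cases at once. A direct proof of Proposition~\ref{P:class} replaces the computer enumeration. The main saving is in Proposition~\ref{P:AB}, where $A_0$ and $B_0$ are treated together. One minimal choice replaces the rewriting procedures of \cite{GLLZ} (Lemma~\ref{L:form}), and two evaluations for each side of an identity replace the case analyses (Lemma~\ref{L:mixed}). No result from the literature is assumed, not even the bases for the underlying semigroups.

Several ideas are borrowed. Grouping variables by their numbers of occurrences, as in Section~\ref{S:medial}, goes back to Perkins's work on commutative and permutative semigroups \cite{Per}. Splitting words into factors with disjoint contents is standard for the semigroups $A_0$ and $B_0$; see \cite{Edm,Lee04}. From \cite{GLLZ} we take the idea of reducing a word to one built around a single factor $xmx^*$, the law \eqref{flip}, and the law $xtx^*s\approx s^*xtx^*$, of which \eqref{wrap} is a variant. Lemma~\ref{L:content} is an observation of Lee; see \cite[Section~2]{GLLZ}.

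\subsection*{Conventions}
The axioms of involution semigroups are taken for granted. Thus every term is a nonempty word whose \emph{letters} are variables $x$ and starred variables $x^*$. The set of letters of a word $w$ is $\con(w)$; here $x$ and $x^*$ count as different letters. An \emph{evaluation} in $S$ is an assignment of elements of $S$ to the variables, extended to words. Empty factors are omitted from products.

\section{Proof of Proposition \ref{P:medial}}\label{S:medial}

Let $S$ be finite and medial, and let $S^k$ be the set of products of $k$ elements of $S$. By finiteness we can choose $k\ge1$ such that $S^k=S^{k+1}$ and $S$ satisfies $x^{2k}\approx x^k$. Let $\Sigma_0$ consist of this identity and the medial law. The medial law allows any permutation of the \emph{interior} of a word, that is, of all positions but the first and the last.

Let $u\approx v$ be an identity of $S$. Call a variable $x$ of this identity \emph{inner} if neither $x$ nor $x^*$ is the first or last letter of $u$ or of $v$. Its \emph{type} is the quadruple giving the numbers of occurrences of $x$ and of $x^*$ in $u$ and in $v$. In each of the following situations, $u\approx v$ follows from $\Sigma_0$ and a shorter identity of $S$.

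(i) \emph{Some letter occurs at least $2k$ times in the interior of one side.} Collect these occurrences and delete $k$ of them.

(ii) \emph{Some $k+1$ distinct inner variables $x_0,\dots,x_k$ have the same type.} Delete $x_1,\dots,x_k$ and their stars from $u$ and $v$, and call the results $U(x_0)$ and $V(x_0)$. By the medial law, $u\approx v$ is equivalent to
\[
U(x_0x_1\cdots x_k)\approx V(x_0x_1\cdots x_k).
\]
Since $S^k=S^{k+1}$, the shorter identity $U(x_1\cdots x_k)\approx V(x_1\cdots x_k)$ also holds in $S$. It implies the displayed one by the substitution $x_1\mapsto x_0x_1$.

If neither (i) nor (ii) applies, then each letter occurs at most $2k+1$ times on each side, and there are at most $4+k(2k)^4$ variables. Up to renaming variables there are finitely many such identities. By induction on length, those that hold in $S$, together with $\Sigma_0$, form a basis. \qed

\section{Proof of Proposition \ref{P:class}}

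Let $|S|\le4$ and suppose that $S$ is not medial. Then $S$ is not commutative, so the involution is not the identity map. Choose $p$ with $q:=p^*\ne p$. The elements $pq$ and $qp$ are \emph{fixed} by the involution. Non-fixed elements come in pairs, so every element other than $p$ and $q$ is fixed. We may interchange the names $p$ and $q$ when convenient.

\subsection*{Case 1: $pq\ne qp$}
Then $S=\{p,q,pq,qp\}$ is generated as a semigroup by $p$ and $q$.

Suppose that $p^2$ is fixed. We may assume that $p^2=q^2=qp$. This element $z$ is central, and $zp=qp^2=qz$. Any product of three generators contains $pp$, $qq$ or $qp$, so it equals $zp=zq=p^3$. Hence any product of $n\ge3$ generators equals $p^n$, and $S$ is medial, a contradiction. Also $p^2\ne q$, since $p$ and $q$ do not commute. Therefore $p^2=p$ and $q^2=q$.

If $pqp=p$, then $qpq=q$, so a product of generators depends only on its first and last factors, and again $S$ is medial. If $pqp=q$, then $pq=p(pqp)=q$, which is false. So $pqp$ is fixed, and we may assume that $pqp=qpq=qp$. Then $qp$ is a zero, and $S\cong A_0$ with $(e,f,a)=(p,q,pq)$.

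\subsection*{Case 2: $pq=qp$}
Put $z=pq$. The subsemigroup $T$ generated by $p$ and $q$ is commutative, hence proper. So $T=\{p,q,z\}$ and $S=T\cup\{h\}$ with $h\notin T$. Since $z$ is the only fixed element of $T$, we have $z^2=z$. The element $h$ commutes with neither $p$ nor $q$: if it commuted with one, it would commute with the other by the involution, and $S$ would be commutative.

We claim that $z$ is a zero. If $zh=h$, then also $hz=h$, and $q(ph)=h=(hp)q$ forces $ph,hp\notin T$. This gives $ph=h=hp$, a contradiction. So $zh$ and $hz=(zh)^*$ lie in $T$ and commute with the idempotent $z$. Thus $zh=zhz=hz$ is fixed, and so equals $z$. It follows that the element $zp=pz$ of $T$ commutes with $h$. Hence $zp=z$, and likewise $zq=z$. This proves the claim, and we write $z=0$.

Since $ph\ne hp$ and $(hp)^*=qh$, we may assume that $ph\ne0$. There are three possibilities.

\begin{itemize}
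\item $ph=q$. Then $hph=hq=p$, so $h^2ph^2=p$. The fixed element $h^2$ is therefore not $0$, and equals $h$. But then $ph=hph^2=p$, a contradiction.

\item $ph=p$. Then $hq=q$ and $hp\ne p$. Also $hp\ne h$, since $hpq=0\ne hq$. If $hp=q$, then $qh=(hp)^*=p$ and $qh=hph=hp=q$, which is absurd. So $hp=0$ and $p^2=php=0$. Thus $Sp=\{0\}$, and hence $qS=\{0\}$. Both sides of $rxys\approx ryxs$ now vanish unless $x=y=h$, so $S$ is medial, a contradiction.

\item $ph=h$. Then $hq=h$, $qh=qph=0$, $hp=(qh)^*=0$ and $h^2=(hq)(ph)=0$. Since $p^2\in T$ and $p^2h=h$, we have $p^2=p$, and so $q^2=q$. Thus $S\cong B_0$ with $(e,f,a)=(p,q,h)$. \qed
\end{itemize}

\section{Proof of Proposition \ref{P:AB}}

Let $S$ be $A_0$ or $B_0$. We use two facts about products in $S$.
\begin{itemize}
\item[(F1)] A product equals $e$ if and only if all its factors equal $e$, and likewise for $f$.
\item[(F2)] A product is $0$ if a factor from $\{a,f\}$ stands anywhere to the left of a factor from $\{a,e\}$.
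\end{itemize}
The first is clear. The second holds because $\{0,a,f\}$ is a right ideal and $\{0,a,f\}\{a,e\}=\{0\}$.

Below, $c$ and $d$ denote nonempty words, while the words $l,l',m,n$ may be empty. Put
\[
[c\,;m]=c^2\,m\,(c^2)^*.
\]

\subsection{The basis}
Let $\Sigma$ be the following finite set of identities, in which any of the variables $r,s,t$ may also be deleted throughout:
\begin{gather}
(rxys)^2\approx(ryxs)^2,\qquad (rxxs)^2\approx(rxs)^2,\label{square}\\
xrx\approx(xr)^2,\label{loop}\\
r\,xtx^*s\approx[s^*rx\,;t],\label{wrap}\\
xyx^*\approx xy^*x^*,\label{flip}\\
(xx^*r)^2s\approx(yy^*)^2,\label{zero}\\
x^2y^2\approx(xy)^2\qquad\text{(only when $S=B_0$).}\label{merge}
\end{gather}

These identities hold in $S$. Indeed, by (F1), the square of a product is $0$ unless all factors are $e$ or all are $f$. This gives \eqref{square} and \eqref{zero}, and it gives \eqref{merge} because $ef=fe=0$ in $B_0$. By (F2), $xrx$ is also $0$ unless all its factors are $e$ or all are $f$, which gives \eqref{loop}. By (F1) and (F2), both sides of \eqref{wrap} are $0$ unless $r=x=e$ and $s=f$, and then both equal $etf$. Finally, $xyx^*$ lies in $\{0,a\}$ by (F1), so it is fixed by the involution, which gives \eqref{flip}.

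Write $u\sim v$ if $u\approx v$ follows from $\Sigma$. We must show that $u\sim v$ for every identity $u\approx v$ of $S$. The laws \eqref{square} let us permute and duplicate letters inside a square, so
\begin{equation}\label{C}
\con(c)=\con(d)\quad\Longrightarrow\quad c^2\sim d^2.
\end{equation}

\subsection{Evaluations}
A word is \emph{mixed} if it contains both $x$ and $x^*$ for some variable $x$, and \emph{unmixed} otherwise. The letters of an unmixed word can be given arbitrary values independently.

\begin{lemma}\label{L:content}
If $S$ satisfies $u\approx v$ and $u$ is unmixed, then $\con(u)=\con(v)$.
\end{lemma}

\begin{proof}
Send the letters of $u$ to $e$ and all remaining variables to $0$. Then $v$ has the value $e$, so $\con(v)\subseteq\con(u)$ by (F1). In particular $v$ is unmixed, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{lemma}\label{L:cancel}
If $\con(m)=\con(n)\ne\varnothing$ and $e\,\theta(m)f=e\,\theta(n)f$ for every evaluation $\theta$, then $S$ satisfies $m\approx n$.
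\end{lemma}

\begin{proof}
If one of $\theta(m)$, $\theta(n)$ is $e$ or $f$, then they are equal by (F1). Otherwise both lie in $\{0,a\}$, on which $s\mapsto esf$ is the identity map.
\end{proof}

Call a pair $(c,m)$ \emph{reduced} if $cm$ is unmixed, $c$ and $m$ have no common letter, and, when $S=B_0$, the first letter of $m$ (if any) occurs only once in $m$. For a reduced pair, define an evaluation $\varphi_{c,m}$ as follows:
\begin{itemize}
\item the letters of $c$ go to $e$;
\item the letters of $m$ go to $f$, except that the first one goes to $a$ when $S=B_0$;
\item all remaining variables go to $0$.
\end{itemize}
In both $A_0$ and $B_0$ we then have
\begin{equation}\label{test}
\varphi_{c,m}(c^2m)=\begin{cases}e&\text{if $m$ is empty,}\\ a&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Unmixed identities}

\begin{lemma}\label{L:unmixed}
If $S$ satisfies $u\approx v$ and $u$ is unmixed, then $u\sim v$.
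\end{lemma}

\begin{proof}
By Lemma~\ref{L:content}, every word equivalent to $u$ or to $v$ has the same letters as $u$. We use induction on $|\con(u)|$. It suffices to find a nonempty word $g$ and words $m,n$, having no letter in common with $g$, such that
\[
u\sim gm\qquad\text{and}\qquad v\sim gn.
\]
Indeed, then $\con(m)=\con(n)=\con(u)\setminus\con(g)$. If this set is empty, we are done. Otherwise, sending the letters of $g$ to $e$ shows that $e\,\theta(m)=e\,\theta(n)$ for all $\theta$. So $S$ satisfies $m\approx n$ by Lemma~\ref{L:cancel}, and $m\sim n$ by induction.

Suppose first that one side, say $u$, begins with a letter $x$ that occurs in it only once. Send $x$ to $a$ and the other letters of $u$ to $f$. Then $u$, and hence $v$, has the value $a$. By (F2), $x$ occurs in $v$ only in the first position. Take $g=x$.

Otherwise the first letter of each side is repeated in that side. By \eqref{loop}, $u\sim c^2m$ for some $c$ and $m$. Choose them with $m$ as short as possible. If $m=lyn$ with $y\in\con(c)$, then \eqref{C} and \eqref{loop} give
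\[
c^2m\sim(yc)^2\,lyn\sim(ycycl)^2n.
\]
If $S=B_0$ and $m=ylyn$ for a letter $y$, then \eqref{loop} and \eqref{merge} give $c^2m\sim(cyl)^2n$. Both contradict minimality, so $(c,m)$ is reduced. Likewise $v\sim d^2n$ for some reduced pair $(d,n)$.

By \eqref{test}, $\varphi_{c,m}(d^2n)\in\{e,a\}$. Squares lie in $\{0,e,f\}$, and $\{0,f\}$ is a right ideal, so $\varphi_{c,m}(d^2)=e$. Thus each letter of $d$ is a letter of $cm$ with value $e$, that is, a letter of $c$. By symmetry $\con(c)=\con(d)$. Hence $c^2\sim d^2$, and we take $g=c^2$.
\end{proof}

\subsection{Mixed identities}
Fix a variable $z$ and put $Z=(zz^*)^2$. This word always has the value $0$. Call a pair $(c,m)$ \emph{standard} if both $(c,m)$ and $(c,m^*)$ are reduced and, when $S=B_0$, the word $m$ is nonempty. By \eqref{flip},
\begin{equation}\label{star}
[c\,;m]\sim[c\,;m^*].
\end{equation}
It follows from \eqref{test} and \eqref{star} that, for a standard pair,
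\begin{equation}\label{two}
\varphi_{c,m}([c\,;m])=\varphi_{c,m^*}([c\,;m])=a.
\end{equation}

\begin{lemma}\label{L:form}
If $w$ is mixed, then $w\sim Z$ or $w\sim[c\,;m]$ for a standard pair $(c,m)$.
\end{lemma}

\begin{proof}
Since $w$ is mixed, we can write $w\sim l\,xmx^*\,l'$ with $x$ a letter. Do so with $m$ as short as possible. By \eqref{wrap}, $w\sim[c\,;m]$ for a word $c$ ending in $x$. For each letter $y$ of $c$, \eqref{C} gives $w\sim[cy\,;m]$, and this word has the factor $ymy^*$. By minimality, $m$ is unmixed and contains neither $y$ nor $y^*$.

If $c$ is mixed, then $c^2\sim(yy^*c)^2$ for some letter $y$, and $w\sim Z$ by \eqref{zero}. If $S=B_0$ and $m$ is empty, then $w\sim(cc^*)^2\sim Z$ by \eqref{merge} and \eqref{zero}.

In all other cases we claim that $(c,m)$ is standard. Only the condition on first letters, for $S=B_0$, remains to be checked. If $m$ has the form $ylyn$ for a letter $y$, then \eqref{loop}, \eqref{merge} and \eqref{C} give
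\[
w\sim c^2(yl)^2\,n\,(c^2)^*\sim(yl)^2\,[c\,;n].
\]
The last word has the factor $xnx^*$, contradicting minimality. By \eqref{star}, the same argument applies to $m^*$.
\end{proof}

\begin{lemma}\label{L:mixed}
If $S$ satisfies $u\approx v$ and both $u$ and $v$ are mixed, then $u\sim v$.
\end{lemma}

\begin{proof}
If $u$ and $v$ always have the value $0$, then $u\sim Z\sim v$ by Lemma~\ref{L:form} and \eqref{two}. Otherwise $u\sim[c\,;m]$ and $v\sim[d\,;n]$ for standard pairs $(c,m)$ and $(d,n)$. Put $\varphi=\varphi_{c,m}$ and $\psi=\varphi_{c,m^*}$. By \eqref{two},
\[
\varphi([d\,;n])=\psi([d\,;n])=a.
\]

By (F2), this forces $\varphi(d)=\psi(d)=e$. A letter sent to $e$ by $\varphi$ belongs to $c$ or $m^*$, and a letter sent to $e$ by $\psi$ belongs to $c$ or $m$. Since $m$ is unmixed, $m$ and $m^*$ have no common letter. So $\con(d)\subseteq\con(c)$. By symmetry $\con(d)=\con(c)$, and therefore $v\sim[c\,;n]$.

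Now $n$ contains no letter of $c$ or $c^*$, and its letters have nonzero values under $\varphi$. So each letter of $n$ belongs to $m$ or $m^*$. The evaluation $\varphi$ sends the letters of $m$ into $\{a,f\}$ and those of $m^*$ into $\{a,e\}$. By (F2), no letter of $m$ precedes a letter of $m^*$ in $n$. In the same way, $\psi$ shows that no letter of $m^*$ precedes a letter of $m$ in $n$. Hence $\con(n)$ is contained in $\con(m)$ or in $\con(m^*)$. By \eqref{star} we may assume the former. Interchanging the roles of $u$ and $v$ gives $|\con(m)|\le|\con(n)|$, so $\con(m)=\con(n)$.

If $m$ and $n$ are empty, we are done. Otherwise, sending the letters of $c$ to $e$ in the identity $[c\,;m]\approx[c\,;n]$ shows that $e\,\theta(m)f=e\,\theta(n)f$ for all $\theta$. By Lemma~\ref{L:cancel}, $S$ satisfies $m\approx n$. Then $m\sim n$ by Lemma~\ref{L:unmixed}, and so $u\sim v$.
\end{proof}

By Lemmas~\ref{L:unmixed} and~\ref{L:mixed}, the finite set $\Sigma$ is an identity basis for $S$. This proves Proposition~\ref{P:AB} and completes the proof of the Theorem. \qed

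\begin{thebibliography}{9}

\bibitem{Edm}
C. C. Edmunds, \emph{Varieties generated by semigroups of order four}, Semigroup Forum \textbf{21} (1980), 67--81.

\bibitem{GLLZ}
M. Gao, E. W. H. Lee, Y. F. Luo and W. T. Zhang, \emph{Finite basis problem for involution semigroups of order four}, Pacific J. Math. \textbf{342} (2026), no.~1, 163--206.

\bibitem{GZL}
M. Gao, W. T. Zhang and Y. F. Luo, \emph{A non-finitely based involution semigroup of order five}, Algebra Universalis \textbf{81} (2020).

\bibitem{HZL}
B. B. Han, W. T. Zhang and Y. F. Luo, \emph{Finite basis problem for involution monoids of order five}, Bull. Aust. Math. Soc. \textbf{109} (2024), 350--364.

\bibitem{Lee04}
E. W. H. Lee, \emph{Identity bases for some non-exact varieties}, Semigroup Forum \textbf{68} (2004), 445--457.

\bibitem{Lee22}
E. W. H. Lee, \emph{Intervals of varieties of involution semigroups with contrasting reduct intervals}, Boll. Unione Mat. Ital. \textbf{15} (2022), doi:10.1007/s40574-022-00317-9.

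\bibitem{Per}
P. Perkins, \emph{Bases for equational theories of semigroups}, J. Algebra \textbf{11} (1969), 298--314.

\end{thebibliography}

\end{document}
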